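\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Homogeneity of critical CR 3-manifolds]{A short proof of homogeneity for critical pseudo-Einstein CR 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Malchiodi and Yang proved that a pseudo-Einstein critical point of $\int (R^2-|A|^2)\,\theta\wedge d\theta$ on a closed contact 3-manifold has homogeneous universal cover. We give a short proof, based on Webster's structure equations and the theorems of Stokes and Frobenius.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

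Throughout, $M$ is a closed connected 3-manifold with a contact structure $\xi$. A pseudohermitian structure on $(M,\xi)$ consists of a complex structure $J$ on $\xi$ and a contact form $\theta$ for $\xi$ such that $d\theta(X,JX)>0$ for $0\ne X\in\xi$. Its basic invariants are the Webster curvature $R$ and the torsion $A_{11}$. The structure is \emph{pseudo-Einstein} if, in a unitary frame,
\begin{equation}\label{pE}
R_{,1}=iA_{11,\bar 1}.
\end{equation}
A pseudohermitian manifold is \emph{homogeneous} if the diffeomorphisms preserving $J$ and $\theta$ act transitively. The Rossi spheres $(S^3,J_{(s)},\hat\theta)$, recalled in Subsection \ref{Rossi}, have both properties.

Cheng, Malchiodi and Yang \cite{CMY} studied the energy
\begin{equation}\label{En}
E(J,\theta)=\int_M(R^2-|A|^2)\,\theta\wedge d\theta,
\end{equation}
where $\xi$ is fixed and both $J$ and $\theta$ vary. The purpose of this note is a simpler proof of their main result.

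\begin{theorem}[\cite{CMY}]\label{main}
If $(J,\theta)$ is a pseudo-Einstein critical point of \eqref{En}, then the universal cover $\tilde M$, with the lifted pseudohermitian structure, is homogeneous.
\end{theorem}

The proof in \cite{CMY}, which is the only one we know of, derives the Euler--Lagrange system from the linearizations of $R$ and $A_{11}$. Commutation relations and an integral identity then show that curvature and torsion are parallel along $\xi$. The theory of sub-symmetric spaces \cite{FG} provides local reflections, which are extended to $\tilde M$ by the parabolic exponential map of \cite{JL}. Transitivity comes from reflecting at midpoints of sub-Riemannian geodesics, whose existence is taken from \cite{Str}.

We use none of these tools. The pseudo-Einstein condition gives a complex 1-form $\eta$ on $\tilde M$ with
\begin{equation}\label{MC}
d\theta=i\eta\wedge\bar\eta,\qquad d\eta=\theta\wedge(iR\eta+\bar a\bar\eta),\qquad a=A_{11}.
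\end{equation}
Two test variations show that $R$ is constant and that $a$ is constant along the Reeb flow. The identity $d^2=0$ then forces $a$ to be constant. So \eqref{MC} has constant coefficients, and homogeneity follows.

Several ingredients are known. The closed 1-form that produces $\eta$ is due to Lee \cite{Lee2} and, in dimension three, appears in Case and Yang \cite[Section 3]{CY}. Agrachev and Barilari \cite[Section 4]{AB} use the same change of frame when the torsion vanishes. In higher dimensions the corresponding connection, Wagner's, is linked to local homogeneity by Galaev, Leistner and Leitner \cite{GLL}. For nonzero torsion, eigenframes of the torsion lead to Lie groups in \cite{BKP} and, for the Chern--Hamilton energy, in \cite{MPS}. Our last step is Cartan's method of the graph \cite{Gr}. What we add is to carry out the variation itself in the coframe \eqref{MC}, and the pointwise argument that $a$ is constant. This removes the linearization formulas and the integral identity, and one coframe serves whether or not the torsion vanishes.

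The proof also recovers the description of Rossi spheres in \cite{CMY}, without the classification of homogeneous CR 3-manifolds (see \cite{BJ}) that is used there.

\begin{corollary}\label{cor}
The pseudo-Einstein critical points of \eqref{En} on the standard contact 3-sphere are exactly the structures isomorphic to $(J_{(s)},\hat\theta/\lambda)$ for some $s\le0$ and $\lambda>0$. The pair $(s,\lambda)$ is determined by $(J,\theta)$.
\end{corollary}

In Section \ref{Sec2} we construct $\eta$ and compute the first variation of $E$. In Section \ref{Sec3} we prove Theorem \ref{main} and then Corollary \ref{cor}.

\section{Flat coframes, variations and Rossi spheres}\label{Sec2}

\subsection{Flat coframes}

A \emph{unitary coframe} is a local complex 1-form $\eta$ with $\eta\circ J=i\eta$ on $\xi$ and $d\theta=i\eta\wedge\bar\eta$. It is unique up to a factor $e^{i\varphi}$ with $\varphi$ a real function. For a function $f$ we write $df=f_1\eta+f_{\bar1}\bar\eta+f_0\theta$, and we put $dv=\theta\wedge d\theta$.

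We recall Webster's structure equations (\cite{Web}; see also \cite[Section 2.1]{CY}). There are a unique imaginary 1-form $\omega$ and a unique function $a=A_{11}$ satisfying the first of the equations
\begin{align*}
d\eta&=\eta\wedge\omega+\bar a\,\theta\wedge\bar\eta,\\
d\omega&=R\,\eta\wedge\bar\eta+A_{11,\bar1}\,\eta\wedge\theta-\overline{A_{11,\bar1}}\,\bar\eta\wedge\theta,
\end{align*}
and the second defines $R$. Here $A_{11,\bar1}$ is the coefficient of $\bar\eta$ in $da-2a\omega$. Also $R_{,1}=R_1$ and $|A|=|a|$. Set
\[
\sigma=\omega+iR\theta,\qquad \beta=iR\eta+\bar a\bar\eta,\qquad K=R^2-|a|^2 .
\]
With $W=R_{,1}-iA_{11,\bar1}$, the structure equations become
\begin{equation}\label{str}
d\eta=\eta\wedge\sigma+\theta\wedge\beta,\qquad d\sigma=i(W\eta+\bar W\bar\eta)\wedge\theta .
\end{equation}
The definition of $\beta$ gives
\begin{equation}\label{alg}
i\theta\wedge\beta\wedge\bar\beta=K\,dv,\qquad \eta\wedge\bar\beta=-R\,d\theta .
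\end{equation}
Replacing $\eta$ by $e^{i\varphi}\eta$ replaces $(\sigma,\beta,\bar a)$ by $(\sigma-i\,d\varphi,\,e^{i\varphi}\beta,\,e^{2i\varphi}\bar a)$. We call $\eta$ \emph{flat} if $\sigma=0$, in which case \eqref{MC} holds.

\begin{lemma}\label{flat}
Let $(J,\theta)$ be pseudo-Einstein. Flat coframes exist locally on $M$ and globally on $\tilde M$, and they are unique up to a constant factor of modulus one. In a flat coframe, $a_{\bar1}=-iR_1$.
\end{lemma}

\begin{proof}
By \eqref{pE} and \eqref{str}, $\sigma$ is closed. So locally $\sigma=i\,d\varphi$, with $\varphi$ unique up to a constant, and $e^{i\varphi}\eta$ is flat. By this uniqueness a flat coframe continues along every path, and hence to all of the simply connected $\tilde M$. In a flat coframe $\omega=-iR\theta$, so $A_{11,\bar1}=a_{\bar1}$ and \eqref{pE} reads $a_{\bar1}=-iR_1$.
\end{proof}

\subsection{The first variation}

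Let $(J,\theta)$ be pseudo-Einstein and let $\eta$ range over its local flat coframes. For small $t$ consider the families
\begin{align}
\theta_t&=e^{2th}\theta, & \eta_t&=e^{th}(\eta+2it\,h_{\bar1}\theta),\label{var1}\\
\theta_t&=\theta, & \eta_t&=(1-t^2|\varepsilon|^2)^{-1/2}(\eta+t\varepsilon\bar\eta).\label{var2}
\end{align}
Here $h$ is a real function on $M$, and $\varepsilon$ is a complex coefficient which, like $\bar a$, is multiplied by $c^2$ when $\eta$ is multiplied by a constant $c$. In both cases $d\theta_t=i\eta_t\wedge\bar\eta_t$. Thus $\eta_t$ is a unitary coframe for a structure $(J_t,\theta_t)$ on $(M,\xi)$. The first family changes only $\theta$ and the second only $J$. To first order, every variation is a sum of one of each kind. A dot denotes $d/dt$ at $t=0$.

\begin{proposition}\label{first}
Along \eqref{var1},
\[
\dot E=6\int_M(R_1h_{\bar1}+R_{\bar1}h_1)\,dv .
\]
If $R$ is constant, then along \eqref{var2},
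\[
\dot E=2\re\int_M\varepsilon\,a_0\,dv .
\]
\end{proposition}

\begin{proof}
Multiplying $\eta$ by a constant $c$ with $|c|=1$ multiplies $\eta_t$ and $\beta_t$ by $c$ and leaves $\sigma_t$ unchanged. So $\dot\sigma$, $\dot\eta\wedge\bar\beta$ and all the integrands below are globally defined on $M$.

We treat both families together, writing
\[
\dot\theta=2h\theta,\qquad \dot\eta=h\eta+\varepsilon\bar\eta+2ih_{\bar1}\theta ,
\]
with $\varepsilon=0$ or $h=0$. By \eqref{str} we have $\theta_t\wedge d\sigma_t=0$ for all $t$. Differentiating this and the first equation of \eqref{str} at $t=0$, where $\sigma=0$, gives
\begin{equation}\label{lin}
\theta\wedge d\dot\sigma=0,\qquad \theta\wedge\dot\beta=d\dot\eta+\dot\sigma\wedge\eta-2h\,\theta\wedge\beta .
\end{equation}
By \eqref{alg}, $E=\int_M i\theta\wedge\beta\wedge\bar\beta$. Therefore
\begin{align*}
\dot E&=2\int_M hK\,dv+2\re\int_M i\theta\wedge\dot\beta\wedge\bar\beta\\
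&=-2\int_M hK\,dv+2\re\int_M i\,d\dot\eta\wedge\bar\beta-2i\int_M R\,\dot\sigma\wedge d\theta\\
&=-2\int_M hK\,dv+2\re\int_M i\,\dot\eta\wedge d\bar\beta-2i\int_M dR\wedge\dot\sigma\wedge\theta .
\end{align*}
The second line uses \eqref{lin} and \eqref{alg}. The third is Stokes' theorem for $\dot\eta\wedge\bar\beta$ and $R\,\dot\sigma\wedge\theta$, together with $\theta\wedge d\dot\sigma=0$.

Next, $d\eta=\theta\wedge\beta$ and $a\beta-iR\bar\beta=-K\bar\eta$, so
\[
d\bar\beta=da\wedge\eta-i\,dR\wedge\bar\eta-K\theta\wedge\bar\eta
=\theta\wedge\big(a_0\eta-(K+iR_0)\bar\eta\big).
\]
The terms in $\eta\wedge\bar\eta$ have cancelled by Lemma \ref{flat}. Hence $i\dot\eta\wedge d\bar\beta=(hK+ihR_0+\varepsilon a_0)\,dv$, and
\begin{equation}\label{Edot}
\dot E=2\re\int_M\varepsilon\,a_0\,dv-2i\int_M dR\wedge\dot\sigma\wedge\theta .
\end{equation}
This proves the second assertion. For the first, let $\varepsilon=0$. Modulo $\theta$, \eqref{lin} gives
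\[
\eta\wedge\dot\sigma\equiv d\dot\eta\equiv dh\wedge\eta+2ih_{\bar1}\,d\theta\equiv-3h_{\bar1}\,\eta\wedge\bar\eta .
\]
Since $\dot\sigma$ is imaginary, $\dot\sigma\equiv3(h_1\eta-h_{\bar1}\bar\eta)$. Substituting in \eqref{Edot} completes the proof.
\end{proof}

\subsection{Rossi spheres}\label{Rossi}

This subsection is needed only for Corollary \ref{cor}. On $S^3\subset\mathbb C^2$ put
\[
\hat\theta=i\sum_{k=1}^2(z^k\,d\bar z^k-\bar z^k\,dz^k),\qquad \zeta=\sqrt2\,(z^2dz^1-z^1dz^2).
\]
Then $d\hat\theta=i\zeta\wedge\bar\zeta$ and $d\zeta=i\hat\theta\wedge\zeta$. For $s\in\mathbb R$ and $\lambda>0$, the structure $(J_{(s)},\hat\theta/\lambda)$ is the one with unitary coframe $\eta=\lambda^{-1/2}(\sqrt{1+s^2}\,\zeta-s\bar\zeta)$. Computing $d\eta$ shows that $\eta$ is flat, with
\begin{equation}\label{RossiRa}
R=\lambda(1+2s^2),\qquad \bar a=2i\lambda s\sqrt{1+s^2}.
\end{equation}
In particular this structure is pseudo-Einstein, by \eqref{str}.

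\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{Sec3}

\begin{proposition}\label{const}
At a pseudo-Einstein critical point of \eqref{En}, the functions $R$ and $a$ in a flat coframe on $\tilde M$ are constant.
\end{proposition}

\begin{proof}
Taking $h=R$ in Proposition \ref{first} gives $R_1=R_{\bar1}=0$. Thus $dR=R_0\theta$, and $0=\theta\wedge d(dR)=R_0\,dv$. So $R$ is constant, and $a_{\bar1}=0$ by Lemma \ref{flat}. Taking $\varepsilon=\overline{a_0}$ now gives $a_0=0$.

Hence $da=a_1\eta$, and so $da\wedge\eta=0$. Applying $d$ and using \eqref{MC},
\[
0=da\wedge d\eta=\bar a\,a_1\;\eta\wedge\theta\wedge\bar\eta .
\]
Thus $\bar a\,da=0$. It follows that $|a|^2$ is constant, and then that $a$ is constant.
\end{proof}

The next lemma is classical \cite{Gr}. We include its proof.

\begin{lemma}\label{graph}
Let $N$ and $N'$ be simply connected manifolds with coframes $(e^j)$ and $(f^j)$ such that
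\[
de^j=\sum c^j_{kl}\,e^k\wedge e^l,\qquad df^j=\sum c^j_{kl}\,f^k\wedge f^l
\]
for the same constants $c^j_{kl}$. Suppose that the metrics $\sum(e^j)^2$ and $\sum(f^j)^2$ are complete. Then for all $p\in N$ and $q\in N'$ there is a diffeomorphism $\phi:N\to N'$ with $\phi(p)=q$ and $\phi^*f^j=e^j$.
\end{lemma}

\begin{proof}
On $N\times N'$ the forms $\psi^j=e^j-f^j$ satisfy
\[
d\psi^j=\sum c^j_{kl}(\psi^k\wedge e^l+f^k\wedge\psi^l).
\]
By Frobenius' theorem, the equations $\psi^j=0$ define a foliation. Let $L$ be the leaf through $(p,q)$. On $L$ the forms $e^j=f^j$ are a coframe, and both projections are local isometries for the metric $\sum(e^j)^2$. This metric is complete, because a Cauchy sequence in $L$ converges in $N\times N'$ and eventually stays in one plaque. A local isometry from a complete manifold to a connected one is a covering \cite[Chapter IV, Theorem 4.6]{KN}. So both projections are diffeomorphisms, and $L$ is the graph of the required $\phi$.
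\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta$ be a flat coframe on $\tilde M$. By \eqref{MC} and Proposition \ref{const}, the real coframe $(\theta,\re\eta,\im\eta)$ has constant structure coefficients. Its metric $\theta^2+|\eta|^2$ is lifted from the compact manifold $M$, so it is complete. By Lemma \ref{graph} with $N=N'=\tilde M$, any point of $\tilde M$ is carried to any other by a diffeomorphism preserving $\theta$ and $\eta$. Such a map also preserves $\xi$ and $J$.
\end{proof}

\begin{remark}\label{Lie}
One can instead take for $N'$ the simply connected Lie group with Maurer--Cartan equations \eqref{MC}. This shows that $\tilde M$ is itself a Lie group, on which $J$ and $\theta$ are left-invariant.
\end{remark}

\begin{remark}
Proposition \ref{first} agrees with the Euler--Lagrange system of \cite[Section 2]{CMY}. Under \eqref{pE} that system is $\Delta_bR=0$ and $R_{,11}=iRA_{11}-\frac12A_{11,0}$. In a flat coframe $A_{11,0}=a_0+2iRa$, so on a closed manifold the system says that $R$ is constant and $a_0=0$. A reader who grants that system can therefore omit Proposition \ref{first}.
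\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The structures $(J_{(s)},\hat\theta/\lambda)$ are critical by \eqref{RossiRa} and Proposition \ref{first}. Conversely, let $(J,\theta)$ be a pseudo-Einstein critical point on $S^3$. By Proposition \ref{const} we can choose a global flat coframe with $R$ constant and $\bar a=-ib$ for a constant $b\ge0$. With $\sqrt2\,\eta=e^1+ie^2$, equations \eqref{MC} read
\[
de^1=(R+b)\,e^2\wedge\theta,\qquad de^2=(R-b)\,\theta\wedge e^1,\qquad d\theta=e^1\wedge e^2 .
\]
The group in Remark \ref{Lie} is compact and simply connected, so its Killing form is negative definite. On the vector dual to $e^1$ this form takes the value $-2(R-b)$, so $R>b$. Hence \eqref{RossiRa} has exactly one solution with $\lambda>0$ and $s\le0$, given by $\lambda=\sqrt{R^2-b^2}$ and $1+2s^2=R/\lambda$. Lemma \ref{graph} yields the isomorphism. The pair $(s,\lambda)$ is unique because $R$ and $b=|A|$ are invariants of $(J,\theta)$.
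\end{proof}

\end{document}
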